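\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the hitting theorem\\ for a random string}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mueller and Tribe proved that the $\R^d$-valued solution of
\[
\frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}+\dot W
\]
hits points exactly when $d\le5$. We give a short proof, in which the
critical dimension is settled by Kolmogorov's zero-one law and a stopped
subdivision of the parameter square. The same argument yields their
theorem on double points.
\end{abstract}

\section{Introduction}

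Funaki's random string \cite{fun} is the solution of
\begin{equation}\label{spde}
\frac{\partial u_t(x)}{\partial t}
=\frac{\partial^2u_t(x)}{\partial x^2}+\dot W(x,t),
\qquad t>0,\ x\in\R,
\end{equation}
where $u$ and the space-time white noise $\dot W$ take values in $\R^d$.
The purpose of this note is to reprove the following results of Mueller and
Tribe \cite{mt}. Precise statements are in Theorems \ref{hit} and
\ref{double}.
\begin{itemize}
\item A given point is hit with positive probability exactly when $d<6$.
\item The string meets itself at a prescribed time exactly when $d<4$.
\item It meets itself at some time exactly when $d<8$.
\item The map $(t,x)\mapsto u_t(x)$ fails to be one-to-one exactly when
$d<12$.
\end{itemize}
Their recurrence criterion, a separate result about the long-time behavior
of one particular solution, is not treated here.

The difficulty lies in the critical dimensions, for which two methods are
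in use. The original one adapts L\'evy's proof that a planar Brownian path
has no area. It constructs a stationary version of the string, exploits
its exact scaling, time reversal and Markov property, and returns to
general solutions through Girsanov's theorem. Mueller and Wu \cite{mw}
carried this over to fractional Brownian motion. The other method is
Talagrand's \cite{t95,t98}: cover the parameter set by cells of random
sizes on which the field oscillates unusually little. It was adapted to
(\ref{spde}) by Dalang, Mueller and Xiao \cite{dmx}, and developed further
in \cite{dlmx,hlx}. In those papers the leftover cells are controlled by
the uniform modulus of continuity. This costs a logarithmic factor, which
is recovered by a quantitative analysis over many scales. In \cite{dmx}
that analysis uses a harmonizable representation, independent frequency
bands and sharp small ball estimates.

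We keep Talagrand's idea for the covering, and \cite{dmx} is the closest
earlier work. Our observation is that no rates are needed. If the leftover
cells are estimated in expectation, no logarithm appears, and it is enough
that their proportion tends to zero. This follows from a zero-one law. So
the proof of Theorem \ref{hit} uses neither the quantitative analysis just
described nor a stationary version, time reversal, the Markov property or
a change of measure.

The remaining ingredients are familiar. Below the critical dimension we
use the Fourier criterion for an occupation density, as in Berman
\cite{ber} and Kahane \cite{kah}. To pass from the volume of the range to
a given point we split off an independent Gaussian vector, as in
\cite{t98,dmx}. We obtain that vector by applying the heat operator to a
cut-off function, a device from Section 3 of \cite{mt}. Lower bounds on
variances by test functions go back to Pitt \cite{pit}. Zero-one laws
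through orthogonal expansions are classical; see \cite{hv} for a recent
use on ranges of Gaussian processes.

Section \ref{s2} collects three facts about the heat kernel, and Section
\ref{s3} contains the main argument. Sections \ref{s4} and \ref{s5} apply
it to hitting points and to double points. The rest of this introduction
fixes the meaning of (\ref{spde}) and records two simple tools.

Let $\HH=(0,\infty)\times\R$, and write $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ for the inner product and norm of $L^2(\HH)$. The noise is a
centered Gaussian family $(W(f):f\in L^2(\HH))$ of vectors in $\R^d$ with
$E[W_i(f)W_j(g)]=\delta_{ij}\langle f,g\rangle$. Put
\[
G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t},\qquad
K_{(t,x)}(s,y)=G_{t-s}(x-y)\mathbf 1(s<t).
\]
A solution of (\ref{spde}) is a continuous field, growing at most
exponentially in $x$ at each time, such that
\begin{equation}\label{mild}
u(p):=u_t(x)=(G_t*u_0)(x)+W(K_p),\qquad p=(t,x)\in\HH;
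\end{equation}
see \cite{wal}. As usual $u_0$ is independent of $W$, so by conditioning we
may take it to be deterministic. The term $G_t*u_0$ is smooth on $\HH$.

We use Kolmogorov's criterion \cite[Section 1.4]{kun} in the following
form. Consider a family of continuous centered Gaussian fields
$V:[0,1]^N\to\R^d$ with $V(0)=0$ and
$E|V(p)-V(q)|^2\le C|p-q|^{1/2}$, the constant being common to the family.
Then the family is tight for the supremum norm $\|\cdot\|_\infty$, and each
moment of $\|V\|_\infty$ is bounded over the family. The next lemma is a
qualitative form of the known link between covering numbers and small
balls \cite{kl}.

\begin{lemma}\label{small}
For such a family, $\inf_V P(\|V\|_\infty\le\eps)>0$ for every $\eps>0$.
\end{lemma}
\textbf{Proof.} Take a compact set that contains each $V$ with probability
at least $1/2$, and cover it by finitely many, say $M$, balls of radius
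$\eps/2$. Each $V$ lies in one of these balls with probability at least
$1/(2M)$. If $V'$ is an independent copy of $V$, it follows that
$P(\|V-V'\|_\infty\le\eps)\ge(2M)^{-2}$. But $V-V'$ has the law of
$\sqrt2\,V$. \qed

\medskip

Lebesgue measure on $\R^d$ is written $m$. Positive constants $c,C$ may
vary between occurrences, while $c_1,c_2$ are fixed.

\section{The heat kernel}\label{s2}

Define a metric on $\HH$ by
$\rho((t,x),(s,y))=\max(|t-s|^{1/4},|x-y|^{1/2})$.

\begin{lemma}\label{kernel}
There is an absolute constant $c_1>0$ such that the following hold.
\begin{itemize}
\item[(i)] For $f\in C_c^\infty(\HH)$, the function
$p\mapsto\langle K_p,f\rangle$ is smooth.
\item[(ii)] $\|K_p-K_q\|\le2\rho(p,q)$ for all $p,q\in\HH$.
\item[(iii)] If $p=(t,x)$, $r>0$ and $t\ge2r^4$, there is
$\eta_{p,r}\in L^2(\HH)$ of norm $c_1/r$ with
\[
\langle K_q,\eta_{p,r}\rangle=
\begin{cases}1&\text{if }\rho(p,q)\le r,\\
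0&\text{if }\rho(p,q)\ge2r.\end{cases}
\]
\end{itemize}
\end{lemma}
\textbf{Proof.} (i) This function is the space-time convolution of $f$
with the locally integrable function $G_t(x)\mathbf 1(t>0)$.

(ii) Let $p=(s+h,x)$ and $q=(s,y)$ with $h\ge0$. Write $\rho=\rho(p,q)$
and $w=-h\theta^2+i\theta(x-y)$, so that
$|e^w-1|\le\min(2,|w|)\le2\min(1,\rho^2|\theta|)$. Plancherel's identity in
the space variable gives
\begin{align*}
\|K_p-K_q\|^2
&=\frac1{2\pi}\int_\R\Big(\int_0^he^{-2v\theta^2}dv
+|e^w-1|^2\int_0^se^{-2v\theta^2}dv\Big)d\theta\\
&\le\frac3{2\pi}\int_\R\min(\rho^4,\theta^{-2})\,d\theta
=\frac6\pi\rho^2.
\end{align*}

(iii) Fix $\psi\in C_c^\infty((-2,2)^2)$ equal to $1$ on $[-1,1]^2$. Set
\[
\varphi(s,y)=\psi\big((s-t)/r^4,(y-x)/r^2\big),\qquad
\eta_{p,r}=(\partial_s-\partial_y^2)\varphi.
\]
Since $\varphi\in C_c^\infty(\HH)$ and $G$ is the fundamental solution,
$\langle K_q,\eta_{p,r}\rangle=\varphi(q)$. A change of variables gives
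$\|\eta_{p,r}\|=c_1r^{-4}r^3$, where $c_1$ is the $L^2(\R^2)$ norm of
$(\partial_s-\partial_y^2)\psi$. \qed

\section{The volume of the range}\label{s3}

To cover double points as well, we allow any number of time and space
parameters. Let $I=[0,1]^N$, give each coordinate a weight $a_j$ equal to
$4$ (time) or $2$ (space), and put
\[
D=a_1+\dots+a_N,\qquad \rho(p,q)=\max_j|p_j-q_j|^{1/a_j}.
\]
For the string itself the weights are $(4,2)$ and $D=6$. Consider a
continuous field
\[
X(p)=g(p)+W(k_p),\qquad p\in I,
\]
where $g(p)\in\R^d$ and $k_p\in L^2(\HH)$ are deterministic. We impose
three conditions, matching the three parts of Lemma \ref{kernel}.
\begin{itemize}
\item[(C1)] The function $g$ is Lipschitz, and so is
$p\mapsto\langle k_p,f\rangle$ for each $f\in C_c^\infty(\HH)$.
\item[(C2)] For some $\Lambda$ and all $p,q\in I$,
$\Lambda^{-1}\rho(p,q)\le\|k_p-k_q\|\le\Lambda\rho(p,q)$.
\item[(C3)] For some $\eta\in L^2(\HH)$ and all $p\in I$,
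$\langle k_p,\eta\rangle=1$.
\end{itemize}

\begin{prop}\label{volume}
Assume (C1) and (C2). Almost surely, $m(X(I))>0$ if $d<D$, and
$m(X(I))=0$ if $d\ge D$.
\end{prop}
\textbf{Proof of Proposition \ref{volume} for $d<D$.}
Let $\mu$ be the image under $X$ of Lebesgue measure on $I$, so that
$\hat\mu(\theta)=\int_Ie^{i\theta\cdot X(p)}dp$. Then
\begin{equation}\label{energy}
\begin{split}
E\int_{\R^d}|\hat\mu(\theta)|^2d\theta
&\le\int_I\int_I\int_{\R^d}e^{-|\theta|^2\|k_p-k_q\|^2/2}\,d\theta\,dp\,dq\\
&\le(2\pi)^{d/2}\Lambda^d\int_I\int_I\frac{dp\,dq}{\rho(p,q)^d}.
\end{split}
\end{equation}
This is finite, because a $\rho$-ball of radius $r$ has volume at most
$2^Nr^D$ and $d<D$. By Plancherel's theorem $\mu$ almost surely has a
density in $L^2(\R^d)$. As $\mu(X(I))=1$, the set $X(I)$ is not null. \qed

\medskip\noindent
\textbf{Proof of Proposition \ref{volume} for $d\ge D$.}
Cutting the $j$th side of $I$ into $2^{na_j}$ equal parts, for each $j$,
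divides $I$ into closed \emph{cells of level $n$}, each of volume
$2^{-nD}$. In what follows $p$ lies outside the null set formed by the
boundaries of all cells. Let $Q_n(p)$ be the cell of level $n$ containing
$p$, and put
\[
Z_n(p)=2^n\operatorname{diam}X(Q_n(p)),\qquad
Z(p)=\liminf_{n\to\infty}Z_n(p).
\]
The sides of $Q_n(p)$ are at most $4^{-n}$. Hence adding a Lipschitz
function to $X$ changes $Z_n(p)$ by $O(2^{-n})$ and leaves $Z(p)$
unchanged.

\smallskip
\emph{Step 1: $Z(p)$ can be small.} For a cell $Q$ of level $n$, let
$S:I\to Q$ be the bijection that rescales and translates each coordinate.
It multiplies $\rho$-distances by $2^{-n}$. So by (C2) the fields
\[
V_Q(q)=2^n\big[(X-g)(Sq)-(X-g)(S0)\big],\qquad q\in I,
\]
satisfy
$E|V_Q(q)-V_Q(q')|^2\le d\Lambda^2\rho(q,q')^2\le d\Lambda^2|q-q'|^{1/2}$.
Also $Z_n(p)\le2\|V_{Q_n(p)}\|_\infty+C2^{-n}$. Kolmogorov's criterion
therefore gives
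\begin{equation}\label{moment}
\sup_{n,p}E\big[Z_n(p)^{2d}\big]<\infty,
\end{equation}
and Lemma \ref{small} gives, for every $\eps>0$,
\begin{equation}\label{positive}
\begin{split}
P(Z(p)\le2\eps)
&\ge P\big(\|V_{Q_n(p)}\|_\infty\le\eps\text{ for infinitely many }n\big)\\
&\ge\inf_QP(\|V_Q\|_\infty\le\eps)>0.
\end{split}
\end{equation}

\smallskip
\emph{Step 2: $Z(p)$ is zero.} Choose an orthonormal basis $(f_j)$ of
$L^2(\HH)$ consisting of functions in $C_c^\infty(\HH)$. The vectors
$W(f_j)$ are independent. For each $J$ and $q$,
\[
X(q)-g(q)-\sum_{j\le J}\langle k_q,f_j\rangle W(f_j)
=\sum_{j>J}\langle k_q,f_j\rangle W(f_j)\quad\text{in }L^2(P).
\]
So the continuous field on the left is, up to a null set, a function of
$(W(f_j):j>J)$. By (C1) it differs from $X$ by a Lipschitz function, and
thus has the same $Z(p)$. By Kolmogorov's zero-one law, $Z(p)$ is almost
surely equal to a constant in $[0,\infty]$. By (\ref{positive}) the
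constant is $0$.

\smallskip
\emph{Step 3: subdivision.} Fix $\eps>0$ and let
$\tau(p)=\inf\{l\ge0:Z_l(p)\le\eps\}$. For each $p$ this is almost surely
finite, by Step 2. Starting from $I$, split cells into cells of the next
level, but leave a cell intact once its value of $Z_l$ is at most $\eps$ or
its level $l$ reaches $n$. This tiles all of $I$ by finitely many closed
cells, the tile containing $p$ having level $\tau(p)\wedge n$.

A set of diameter $\delta$ lies in a cube of side $\delta$. Since $d\ge D$,
a cell $Q=Q_l(p)$ therefore satisfies
\[
m(X(Q))\le2^{-ld}Z_l(p)^d\le2^{-lD}Z_l(p)^d=\int_QZ_l(q)^d\,dq.
\]
Summing over the tiles,
\[
m(X(I))\le\int_IZ_{\tau(p)\wedge n}(p)^d\,dp
\le\eps^d+\int_IZ_n(p)^d\,\mathbf 1(\tau(p)>n)\,dp.
\]
By the Cauchy--Schwarz inequality and (\ref{moment}),
\[
E[m(X(I))]\le\eps^d+C\int_IP(\tau(p)>n)^{1/2}\,dp.
\]
The integral tends to $0$ as $n\to\infty$, by bounded convergence. Now let
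$\eps\to0$. \qed

\begin{cor}\label{zero}
Assume (C1)--(C3). Then $P(0\in X(I))>0$ if and only if $d<D$.
\end{cor}
\textbf{Proof.} Let $\xi=W(\eta)/\|\eta\|^2$ and $Y(p)=X(p)-\xi$. By (C3),
each $k_p-\eta/\|\eta\|^2$ is orthogonal to $\eta$, so the field $Y$ is
independent of $\xi$. Let $\gamma$ be the density of $\xi$, which is even
and strictly positive. Then
\begin{equation}\label{formula}
P(0\in X(I))=P(-\xi\in Y(I))=E\int_{Y(I)}\gamma\,dm.
\end{equation}
As $Y(I)$ is a translate of $X(I)$, Proposition \ref{volume} finishes the
proof. \qed

\section{Hitting points}\label{s4}

We can now prove Theorem 1 of \cite{mt}.

\begin{theorem}\label{hit}
Let $u$ be any solution of (\ref{spde}) and let $z\in\R^d$.
\begin{itemize}
\item[(a)] If $d\le5$, then $P(z\in u(A))>0$ for every
$A\subseteq[0,\infty)\times\R$ with non-empty interior.
\item[(b)] If $d\ge6$, then $P(z\in u(\HH))=0$.
\end{itemize}
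\end{theorem}
\textbf{Proof of Theorem \ref{hit}.} For $b=(t_0,x_0)$ and $r>0$ with
$t_0\ge3r^4$, put
\[
T(t,x)=(t_0-r^4t,\;x_0+r^2x),\qquad R(b,r)=T([0,1]^2).
\]
The map $T$ multiplies $\rho$-distances by $r$, and the box $R(b,r)$ lies
within $\rho$-distance $r$ of $b$. Every $A$ as in (a) contains such a box,
and countably many of them cover $\HH$. So it suffices to apply Corollary
\ref{zero}, with weights $(4,2)$, to
\[
X(p)=r^{-1}(u(Tp)-z),\qquad k_p=r^{-1}K_{Tp}.
\]
Lemma \ref{kernel} gives (C1), the upper bound in (C2), and (C3) with
$\eta=r\eta_{b,r}$. For the lower bound in (C2), let
$\delta=\rho(p,p')\in(0,1]$. By Lemma \ref{kernel}(iii),
\begin{equation}\label{lower}
1=\langle k_p-k_{p'},\,r\eta_{Tp,\,r\delta/2}\rangle
\le\frac{2c_1}{\delta}\,\|k_p-k_{p'}\|,
\end{equation}
as required. \qed

\section{Double points}\label{s5}

A \emph{coincidence in $A$} is a pair of distinct points
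$(t,x),(s,y)\in A$ with $u_t(x)=u_s(y)$. Call it \emph{simultaneous} if
$s=t$. In \cite{mt} these correspond to double points of the range and to
double points, respectively. Parts (a)--(d) below are Theorem 2 of that
paper, and (e) is its fixed-time statement.

\begin{theorem}\label{double}
Let $u$ be any solution of (\ref{spde}), let $A\subseteq\HH$ have non-empty
interior, and fix $t_*>0$. With probability one:
\begin{itemize}
\item[(a)] if $d\le7$, there is a simultaneous coincidence in $A$;
\item[(b)] if $d\ge8$, there is no simultaneous coincidence in $\HH$;
\item[(c)] if $d\le11$, there is a coincidence in $A$;
\item[(d)] if $d\ge12$, there is no coincidence in $\HH$;
\item[(e)] there is a coincidence in $\{t_*\}\times\R$ if and only if
$d\le3$.
\end{itemize}
\end{theorem}

Take two boxes $R(b,r)$ and $R(b',r)$ with $\rho(b,b')\ge3r$, parametrized
by $T$ and $T'$ as in Section \ref{s4}. For $p=(t,x)$ and $q=(s,y)$ in
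$[0,1]^2$ put
\[
X(p,q)=r^{-1}\big(u(Tp)-u(T'q)\big),\qquad
k_{p,q}=r^{-1}(K_{Tp}-K_{T'q}).
\]
The weights are $(4,2,4,2)$, so $D=12$. Lemma \ref{kernel} again gives (C1)
and the upper bound in (C2). The second box is at distance at least $2r$
from $b$, so (C3) holds with $\eta=r\eta_{b,r}$. To bound
$\|k_{p,q}-k_{p',q'}\|$ from below, suppose by symmetry that
$\delta=\rho(p,p')\ge\rho(q,q')$. The boxes are at least $r$ apart, so the
test function in (\ref{lower}) is orthogonal to $K_{T'q}$ and $K_{T'q'}$,
and (\ref{lower}) holds for $k_{p,q}-k_{p',q'}$. Thus (C1)--(C3) hold with
the absolute constants
\begin{equation}\label{absolute}
\Lambda=\max(4,2c_1),\qquad\|\eta\|=c_1.
\end{equation}

When $b$ and $b'$ have the same time coordinate, we also consider the
restrictions of $X$ to $s=t$ and to $s=t=0$. They inherit (C1)--(C3) and
(\ref{absolute}). The first has weights $(4,2,2)$, so $D=8$, and its zeros
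are simultaneous coincidences. The second has weights $(2,2)$, so $D=4$,
and its zeros are coincidences at the time of $b$. From now on $X$ denotes
whichever of the three fields is relevant, and $I$ its parameter cube.

\medskip\noindent
\textbf{Proof of Theorem \ref{double}: non-existence for $d\ge D$.}
Every coincidence of the relevant kind is a zero of one of countably many
fields $X$: take $r,b,b'$ rational, except that in (e) the time coordinate
is $t_*$. By Corollary \ref{zero}, almost surely none of these fields has a
zero. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{double}: existence for $d<D$.}
Corollary \ref{zero} gives a positive probability. We make it uniform and
then raise it to one. Fix $b=(t_0,x_0)$ in the interior of $A$, or with
$t_0=t_*$ in case (e), and let $b'=(t_0,x_0+9r^2)$. Below, $c$ and $C$
depend only on $d$.

Let $Y$ and $\gamma$ be as in Corollary \ref{zero}. By (\ref{absolute}),
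$\gamma$ depends only on $d$. For $v\in I$, condition (C3) and Lemma
\ref{kernel}(ii) give $1/c_1\le\|k_v\|\le10$. Both boxes lie within
Euclidean distance $O(r^2)$ of $b$, and $G_t*u_0$ is smooth, so the mean of
$X$ is $O(r)$ uniformly on $I$. Hence, for all small $r$, the density of
$X(v)$ at $0$ is at least $c$. This density equals $E[\gamma(Y(v))]$.

Let $\ell$ be the density of the image of Lebesgue measure under $Y$. It
vanishes off $Y(I)$, and it is a translate of the corresponding density for
$X$, so $E\int\ell^2dm\le C$ by (\ref{energy}). By the Cauchy--Schwarz
inequality and (\ref{formula}),
\begin{align*}
c^2\le\Big(E\int_I\gamma(Y(v))\,dv\Big)^2
&=\Big(E\int\gamma\ell\,dm\Big)^2\\
&\le E\int_{Y(I)}\gamma\,dm\cdot E\int\gamma\ell^2dm
\le C\,P(0\in X(I)).
\end{align*}
Let $\mathcal D$ be the event that $X$ has a zero for infinitely many of
the values $r=1/n$. We have shown that $P(\mathcal D)\ge c_2>0$, where
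$c_2$ depends on neither $b$ nor the initial condition.

Let $\mathcal F_s=\sigma(u_t:t\le s)$ for $s<t_0$. Given $\mathcal F_s$,
the field $(u_{s+t})_{t\ge0}$ is a solution started from $u_s$, and
$\mathcal D$ is the corresponding event for it at $(t_0-s,x_0)$. So
$P(\mathcal D\,|\,\mathcal F_s)\ge c_2$. The boxes lie at times at most
$t_0$, so by continuity $\mathcal D$ is determined by $(u_t:t<t_0)$.
Letting $s\uparrow t_0$, L\'evy's zero-one law gives
$\mathbf 1(\mathcal D)\ge c_2$ almost surely. Thus $P(\mathcal D)=1$. \qed

\medskip\noindent
\textbf{Remark.} Both proofs also apply to the random loop of \cite{mt},
where $x\in\R/\mathbf Z$. Only small boxes are needed, and Lemma
\ref{kernel} holds for the periodic heat kernel when $r$ and $\rho$ are
small. The one change is in (ii), where the integral becomes the sum
$3\sum_{\theta\in2\pi\mathbf Z}\min(\rho^4,\theta^{-2})
\le3\rho^4+6\rho^2/\pi$.

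\end{document}
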